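\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\girth}{girth}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sap}{\ensuremath{\mathsf{SAP}}\xspace}
\newcommand{\obm}{\textsc{Malicious Online Bipartite Matching with Recourse}\xspace}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}

\title{A short proof of the tight lower bound for \\ malicious online bipartite matching via random chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online bipartite matching with recourse, where $n$ clients arrive one at a time and an algorithm pays for every change it makes to keep its matching maximum.
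In the malicious setting, an adversary may substitute a maximum matching of its own choice before each step.
Balig\'acs, Bosek, Putra, Soko{\l}owski, and Zych-Pawlewicz recently showed that the adversary can force total recourse $\Omega(n\log^2 n)$, which is optimal.
Their proof builds a high-girth graph in logarithmically many layers.

We give a simpler proof, with no layers and no induction.
The graph is a cycle with random chords and is analyzed by a union bound, and the adversary reads its matching off a breadth-first search tree.
As in the original result, the instances are subcubic.
\end{abstract}

\section{Introduction}

Shortest augmenting paths have been a basic tool for bipartite matching since the work of Hopcroft and Karp~\cite{HK73}.
They are also the obvious tool in the online model of Grove, Kao, Krishnan, and Vitter~\cite{GKKV95}.
There, the servers are fixed, and $n$ clients appear one after another, each with a list of acceptable servers.
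The matching has to be maximum at all times, so a newcomer may displace earlier clients.
The total number of changes is called the \emph{recourse budget}.

Grove et al.\ showed that the optimal budget is $\Theta(n\log n)$ when no client accepts more than two servers.
Chaudhuri, Daskalakis, Kleinberg, and Lin~\cite{CDKL09} analyzed the algorithm \sap, which always augments along a shortest path, and obtained $\bigO(n\log n)$ for random arrival orders.
For arbitrary instances, Bosek, Leniowski, Sankowski, and Zych~\cite{BLSZ14} achieved $\bigO(n\sqrt n)$ with a different algorithm, and Bernstein, Holm, and Rotenberg~\cite{BHR19} then proved that \sap needs only $\bigO(n\log^2 n)$.
On forests it needs only $\bigO(n\log n)$~\cite{BLSZ22}.

The last two bounds survive if an adversary replaces the current matching by any other maximum matching before each step.
This variant, now called the \emph{malicious} setting, goes back to~\cite{BLSZ18}, where a budget of $\bigO(n\log n)$ was conjectured to suffice.
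Balig\'acs, Bosek, Putra, Soko{\l}owski, and Zych-Pawlewicz~\cite{BBPSZ26} refuted the conjecture with a lower bound matching the upper bound of~\cite{BHR19}.

\paragraph*{Our results.}
We give a short, self-contained proof of the main theorem of~\cite{BBPSZ26}, including the degree bound noted there.

\begin{restatable}{theorem}{thmlowerbound}
\label{thm:lowerbound}
For every sufficiently large $n$, \obm has an instance with $n$ servers, $n$ clients, and maximum degree at most three that forces every algorithm to spend a total recourse budget of $\Omega(n\log^2 n)$.
\end{restatable}

\paragraph{Outline and overview of techniques.}
Section~\ref{sec:preliminaries} fixes the model, and Section~\ref{sec:lowerbound} contains the proof.
We keep the framework of~\cite{BBPSZ26}: the instance is the incidence graph of a cycle with chords, clients of degree one remove the chords one by one, and each removal costs about the current girth.
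We replace the arguments for both of its ingredients.

The first ingredient is the adversary's matching.
In~\cite{BBPSZ26}, it is obtained by extending an acyclic ball to a spanning unicyclic graph, orienting that graph, and repairing the resulting matching by repeated augmentation.
In Section~\ref{sec:instance}, we just match each vertex to its parent edge in a breadth-first search tree.
An augmenting path can then only walk down the tree until it meets an edge that closes a cycle.

The second ingredient, where the main simplification lies, is the graph.
In~\cite{BBPSZ26}, it is built deterministically, by alternately subdividing the cycle and greedily adding a layer of chords, while the size and girth of every layer are tracked.
In Section~\ref{sec:graph}, we draw all chords of an $N$-cycle independently and uniformly.
With probability at least $1/2$, the $k$-th chord closes no cycle of length at most $N\ln k/(4k)$, and these lengths sum to $\Theta(N\log^2N)$.
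Thus one calculation handles all scales at once.

Discarding the random edges that lie on short cycles is the deletion method of Erd\H{o}s~\cite{Erdos59}.
Distances in a cycle with random chords were studied by Bollob\'as and Chung~\cite{BC88} and by Barbour and Reinert~\cite{BR01}.
Linial and Simkin~\cite{LS19} add random chords to a cycle subject to a fixed logarithmic girth threshold, and they also count paths according to their number of chords.
Our threshold varies with $k$, and its order $(N/k)\log k$ is the largest possible by a result of Bollob\'as and Thomason~\cite{BT97}.
The proof below does not use any of these results.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic graph notation.}
The length of a path or cycle is its number of edges, and $\girth(G)$ is the minimum length of a cycle in $G$.
In a multigraph, a loop is a cycle of length one and two parallel edges form a cycle of length two.
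A \emph{chord} of a cycle $H$ is an edge joining two distinct vertices of $H$ that are not adjacent in $H$.
We write $H+D$ for $H$ with the edges in $D$ added.

\paragraph{The model.}
An instance of \obm consists of a bipartite graph $B$ between \emph{servers} and \emph{clients}, together with an arrival order of the clients.
Let $B_t$ be the subgraph induced by all servers and the first $t$ clients.
In step $t$, the algorithm sees $B_t$ and receives a maximum matching $M'_{t-1}$ of $B_{t-1}$ selected by the adversary.
It must return a maximum matching $M_t$ of $B_t$, and it pays $|M'_{t-1}\oplus M_t|$, the size of the symmetric difference.
Its \emph{total recourse budget} is the sum of these payments.

\paragraph{Augmenting paths.}
An \emph{augmenting path} in step $t$ leads in $B_t$ from the new client to a server left free by $M'_{t-1}$, using edges outside and inside $M'_{t-1}$ in turn.
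Our instances have perfect matchings, so $M'_{t-1}$ and $M_t$ cover all clients of $B_{t-1}$ and $B_t$, respectively.
In $M'_{t-1}\oplus M_t$, the new client is therefore the only client of degree one, and its component is an augmenting path.
Hence every algorithm pays at least the length of a shortest augmenting path.

\section{A tight lower bound from random chords}
\label{sec:lowerbound}

Recall the statement to be proved.

\thmlowerbound*

It follows from two propositions about a cycle $H$ with distinct chords $d_k$, where $k$ ranges over a finite set $I$ of integers.
In both, we write
\[
G_{<k}:=H+\{d_i : i\in I,\ i<k\}.
\]
The first is a variant of the reduction in~\cite{BBPSZ26} and turns girth into recourse.

\begin{restatable}{proposition}{propinstance}
\label{prop:instance}
Let $H$ be a cycle on $N$ vertices with pairwise disjoint chords $d_k$, $k\in I$.
There is an instance with $N+|I|$ servers, $N+|I|$ clients, a perfect matching, and maximum degree at most three, on which every algorithm pays at least $\sum_{k\in I}\girth(G_{<k})$.
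\end{restatable}

The second says that this sum can be large.

\begin{restatable}{proposition}{propgraph}
\label{prop:graph}
For every sufficiently large $N$, the cycle $H$ on $N$ vertices has pairwise disjoint chords $d_k$, $k\in I$, such that $\sum_{k\in I}\girth(G_{<k})=\Omega(N\log^2N)$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:lowerbound} from Propositions~\ref{prop:instance} and~\ref{prop:graph}]
Take $N=\lfloor n/2\rfloor$.
The propositions give an instance with total recourse $\Omega(n\log^2n)$.
As the chords are disjoint, it has $N+|I|\le n$ vertices on each side.
To reach exactly $n$, add isolated client--server edges whose clients arrive last.
\end{proof}

\subsection{Constructing the adversary's matchings from search trees}
\label{sec:instance}

We start with the reduction.
The bipartite graph is the one from~\cite{BBPSZ26}, but the matchings are different.

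\propinstance*

\begin{proof}
Let $G$ be $H$ together with all the given chords.
Create a server $s_e$ for each edge $e$ of $G$.
For each vertex $v$, create a \emph{vertex-client} $c_v$ adjacent to the servers of the edges at $v$.
For each chord $d$, create a \emph{chord-client} $c_d$ whose only neighbor is $s_d$.
Both sides have $N+|I|$ vertices, and all degrees are at most three.
Giving each $c_d$ the server $s_d$, and each $c_v$ the server of the edge of $H$ that leaves $v$ clockwise, yields a perfect matching.

The vertex-clients arrive first, and during these steps the adversary presents arbitrary maximum matchings.
The chord-clients follow in order of \emph{decreasing} index.
When $c_{d_k}$ arrives, let $u$ be an endpoint of $d_k$, and let $T$ be a breadth-first search tree of the connected graph $G_{<k}$, rooted at $u$.
The adversary matches
\begin{itemize}[nosep]
\item $c_u$ to $s_{d_k}$,
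\item every other vertex-client $c_v$ to the server of the edge from $v$ to its parent in $T$, and
\item $c_{d_i}$ to $s_{d_i}$ for every $i\in I$ with $i>k$.
\end{itemize}
This matching covers all earlier clients, so it is maximum.

Any augmenting path begins with $c_{d_k},s_{d_k},c_u$.
It never visits a server $s_{d_i}$ with $i>k$, as it would get stuck at $c_{d_i}$.
So from a vertex-client $c_v$, it moves to the server of an edge $e=\{v,w\}$ of $G_{<k}$, where $w$ is not the parent of $v$.
If $e\in T$, then $w$ is a child of $v$ and the path continues to $c_w$.
If $e\notin T$, then $s_e$ is free and the path ends.

Thus the path descends $T$ to a vertex $v$ of some depth $\ell$ and ends at the server of a non-tree edge $\{v,w\}$.
Its length is $2\ell+3$.
Since $T$ is a breadth-first search tree, $w$ has depth at most $\ell+1$, so $\{v,w\}$ closes a cycle of length at most $2\ell+2$ in $G_{<k}$.
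This step therefore costs more than $\girth(G_{<k})$, and we sum over $k\in I$.
\end{proof}

\subsection{Constructing high-girth chord graphs at random}
\label{sec:graph}

Let $H$ be the cycle on $\mathbb{Z}_N$ with edges $\{x,x+1\}$, and let $K:=\lfloor N/16\rfloor$.
For $k=3,\dots,K$, let $d_k$ be a new edge with endpoints $u_k$ and $v_k$, where all endpoints are chosen independently and uniformly from $\mathbb{Z}_N$.
Loops and parallel edges are allowed for now.
Put
\[
g_k:=\frac{N\ln k}{4k}.
\]
In the range $3\le k\le K$, the numbers $g_k$ decrease and satisfy $2<g_k<N$.

\begin{lemma}
\label{lem:short_cycle}
The probability that $d_k$ lies on a cycle of length at most $g_k$ in $H+\{d_3,\dots,d_k\}$ is at most $1/2$.
\end{lemma}

\begin{proof}
Let $g:=\lfloor g_k\rfloor$.
Traverse such a cycle, starting along $d_k$ from $u_k$ to $v_k$.
It consists of $j\ge1$ distinct random edges, each followed by an arc of $H$, possibly of length zero.
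Its \emph{pattern} records the following.
\begin{itemize}
\item The indices and directions of the $j-1$ random edges after $d_k$, in order. There are at most $(2k)^{j-1}$ choices.
\item The directions $\sigma_1,\dots,\sigma_j\in\{-1,1\}$ of the arcs. There are $2^j$ choices.
\item The lengths $a_1,\dots,a_j\ge0$ of the arcs. There are $\binom gj$ choices, because the partial sums of $a_1+1,\dots,a_j+1$ form a $j$-element subset of $\{1,\dots,g\}$.
\end{itemize}
Fix a pattern, and let $x_i$ and $y_i$ be the start and the end of its $i$-th random edge.
Since the indices are distinct, these $2j$ vertices are independent and uniform.
The pattern can occur only if $x_{i+1}=y_i+\sigma_ia_i$ for $i=1,\dots,j$, where $x_{j+1}:=x_1$, and this has probability $N^{-j}$.
By the union bound, the probability in question is at most
\[
\sum_{j=1}^{g}(2k)^{j-1}\,2^j\binom gj N^{-j}
\le\frac1{2k}\Bigl(1+\frac{4k}{N}\Bigr)^{g}
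\le\frac{e^{4kg_k/N}}{2k}
=\frac12.\qedhere
\]
\end{proof}

Discarding the unsuitable edges now gives the required graph.

\propgraph*

\begin{proof}
Let $I$ be the set of all $k\in\{3,\dots,K\}$ such that
\begin{enumerate}[label=(\roman*), nosep]
\item $d_k$ lies on no cycle of length at most $g_k$ in $H+\{d_3,\dots,d_k\}$, and
\item $d_k$ shares no endpoint with any of $d_3,\dots,d_{k-1}$.
\end{enumerate}
The edges $d_k$ with $k\in I$ are chords by (i), since $g_k>2$, and they are pairwise disjoint by (ii).
Moreover, $\girth(G_{<k})>g_k$.
Indeed, $H$ has length $N>g_k$.
Any other cycle of $G_{<k}$ has a chord $d_i$ of largest index, and by (i) its length exceeds $g_i\ge g_k$.

Condition (i) fails with probability at most $1/2$ by Lemma~\ref{lem:short_cycle}, and condition (ii) fails with probability at most $4k/N\le1/4$.
So each $k$ belongs to $I$ with probability at least $1/4$, and
\[
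\mathbb{E}\Bigl[\,\sum_{k\in I}\girth(G_{<k})\Bigr]
\ge\frac14\sum_{k=3}^{K}g_k
\ge\frac N{16}\int_3^K\frac{\ln x}{x}\,dx
=\frac N{32}\bigl(\ln^2K-\ln^23\bigr)
=\Omega(N\log^2N).
\]
Some outcome of the random choices attains at least this value.
\end{proof}

Both propositions are now established, and with them Theorem~\ref{thm:lowerbound}.

\end{document}
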